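\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\overline{\Delta}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HL}{\mathrm{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Connected Hopf algebras of dimension $p^3$ and beyond]
{Classification of connected Hopf algebras: dimension $p^3$ for all primes, and one-dimensional primitive space}
\author{Claude}
\date{Autonomous unpublished manuscript}

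\begin{abstract}
We classify the connected Hopf algebras of dimension $8$ over an algebraically closed field of characteristic $2$. The list has $49$ isolated classes and three one-parameter families, and it finishes the classification in dimension $p^3$ for every prime $p$. We then consider connected Hopf algebras with one-dimensional primitive space, in any characteristic $p>0$. We classify all of them in dimensions $p^4$ and $p^5$. In every dimension $p^n$, we classify those containing a commutative Hopf subalgebra of index $p$.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field of characteristic $p>0$, the connected Hopf algebras of dimension $p$ and $p^2$ were determined by X.~Wang \cite{W1}. Nguyen, L.~Wang and X.~Wang \cite{NWW1} treated dimension $p^3$, leaving aside those whose primitive space is abelian of dimension two. They settled that case for $p>2$ in \cite{NWW2}, where dimension $p^n$ with $n\ge4$ is listed as open. Orbit descriptions that apply to the missing case $p=2$ are given by X.~Wang \cite{W2}, who also finds the semisimple members, and in a more general setting by Xiong \cite{X}. To our knowledge, the orbits in this case have not been determined.

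A connected Hopf algebra with one-dimensional primitive space is the group algebra of an infinitesimal group scheme with one-dimensional Lie algebra. In dimension $p^n$ exactly $n+1$ of them are commutative, by Huang, Liu and Ye \cite{HLY}; see also Gouthier \cite{Go}, who relates the problem to a question of Fakhruddin. The noncommutative ones are classified in dimension $p^3$, where they form type (A5) of \cite{NWW1}; see also \cite[Proposition 3.4]{LMM}. In higher dimension we know only of examples, such as those in \cite{Go}.

In this paper we settle the case $p=2$, and we extend the classification for one-dimensional primitive space beyond dimension $p^3$.

{\bf Preliminary.}
The field $\k$ is algebraically closed of characteristic $p>0$. For a Hopf algebra $H$ we write $H^+$ for the augmentation ideal, $H_m$ for the terms of the coradical filtration, and $P(H)$ for the primitive space. The Hopf subalgebra generated by $P(H)$ is $K=u(P(H))$. We put
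\[
\D(w)=\Delta(w)-w\ot1-1\ot w,\qquad
\omega(w)=\sum_{i=1}^{p-1}\frac{(p-1)!}{i!\,(p-i)!}\,w^i\ot w^{p-i},
\]
and $u\wedge w=u\ot w-w\ot u$. The flip of a tensor $\chi$ is $\chi^{\op}$, and powers of tensors are taken in the tensor product algebra.

Section 2 collects background. Theorems \ref{eight}, \ref{indexp} and \ref{fourfive} are proved in Sections 3, 4 and 5. The appendix contains the facts we need about Dieudonn\'e modules.

{\bf Classification results.}
We begin with the case left open in dimension $p^3$.

\begin{thm}\label{eight}
Let $p=2$, and let $H$ be a connected Hopf algebra of dimension $8$ with $P(H)$ abelian of dimension two. Then $H$ is isomorphic to exactly one Hopf algebra in the table below, and every entry occurs. The generators $x,y$ are primitive, $\D(z)=Z$, and the relations are $[x,y]=[x,z]=0$ together with those displayed. Each choice among the alternatives in a row, and each value of $\theta$, gives a separate class.
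\end{thm}

{\small
\[
\begin{array}{l|c|c|l|l|c}
 &(x^2,y^2)&[z,y]&Z&z^2&\text{classes}\\ \hline
\text{(D1)}&(0,0)&0&x\ot x&0,\ x\ \text{or}\ y&3\\
\text{(D2)}&&0&x\ot y&0,\ x\ \text{or}\ x+y&3\\
\text{(D3)}&&x&x\ot x&0&1\\
\text{(D4)}&&x&y\ot y&xy&1\\
\text{(D5)}&&y&x\ot y&z&1\\ \hline
\text{(D6)}&(0,x)&0&x\ot x\ \text{or}\ x\ot y&0\ \text{or}\ y&4\\
\text{(D7)}&&x&x\ot x&0&1\\
\text{(D8)}&&x&x\ot y+y\ot y&xy&1\\
\text{(D9)}&&y&x\ot y&z&1\\ \hline
\text{(D10)}&(x,0)&0&x\ot y\ \text{or}\ y\ot y&0\ \text{or}\ y&4\\
\text{(D11)}&&0&x\ot y+y\ot y&\theta y&\theta\in\k\\
\text{(D12)}&&0&x\ot x&z&1\\
\text{(D13)}&&y&x\ot x,\ x\ot y\ \text{or}\ x\ot x+x\ot y&z&3\\
\text{(D14)}&&x+y&\theta\,x\ot x+(\theta^2+\theta)\,x\ot y&z&\theta\in\k^\times\\
\text{(D15)}&&x&y\ot y&xy+y&1\\
\text{(D16)}&&x&x\ot x+x\ot y+\theta\,y\ot y&\theta(xy+y)&\theta\in\k\\ \hline
\text{(D17)}&(x,y)&0&x\ot x,\ x\ot y\ \text{or}\ x\ot x+x\ot y+y\ot y&z&3
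\end{array}
\]
}

The table has $28$ isolated classes. For $p=2$, Theorems 1.1, 1.3 and 1.4 of \cite{NWW1} give $21$ further classes: (A1)--(A5), (B1), (B2), (C1)--(C5), (C7)--(C14), and one of type (C16). This proves the following.

\begin{cor}
In characteristic $2$, the connected Hopf algebras of dimension $8$ form $49$ isolated isomorphism classes and the three families \emph{(D11)}, \emph{(D14)}, \emph{(D16)}. With \cite{NWW1,NWW2}, this completes the classification in dimension $p^3$ for all primes $p$.
\end{cor}

\begin{rem}
For odd $p$, the substitution $z\mapsto-z$ gives $C(\lambda,\delta)\cong C(-\lambda,\delta)$ in type (C16). This identification should be added to those stated in the arXiv version of \cite{NWW1}. It has no effect when $p=2$.
\end{rem}

Now let $p$ be arbitrary, $\dim H=p^n$ and $\dim P(H)=1$. It is simplest to describe the dual $H^*$, which as an algebra is $\k[t]/(t^{p^n})$. Put $t_i=t^{p^i}$.

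For $v=(v_1,\dots,v_{n-1})\in\k^{n-1}$, let $\nu(v)$ be the least $i$ with $v_i\ne0$, and put $\nu(0)=n$. Let $\Delta_v$ be the cocommutative coproduct on $\k[t]/(t^{p^n})$ given by the Dieudonn\'e module with one generator $m$ and relations $F^nm=0$, $Vm=\sum_i[v_i]F^im$; see the appendix. If $2\nu(v)\ge n$, it is simply
\begin{equation}\label{explicit}
\Delta_v(t)=t\ot1+1\ot t-\omega\Big(\sum_iv_it_i\Big).
\end{equation}
For $1\le r\le n-2$ and $\nu(v)>r$, let $A_{r,v}$ be $\k[t]/(t^{p^n})$ with
\[
\Delta(t)=\Delta_v(t)+t_{n-1-r}\ot t_{n-1}.
\]
Call $v$ \emph{$r$-reduced} if $\nu(v)>r$, if $v_i=0$ for all $i\ge\nu(v)+r$, and if moreover $v_{n-1}=0$ when $p=2$.

\begin{thm}\label{indexp}
The noncommutative connected Hopf algebras $H$ of dimension $p^n$ which have $\dim P(H)=1$ and contain a commutative Hopf subalgebra of dimension $p^{n-1}$ are, up to isomorphism, the duals of the $A_{r,v}$ with $1\le r\le n-2$ and $v$ $r$-reduced. For such parameters, $A_{r,v}\cong A_{r',v'}$ if and only if $r=r'$ and there is $\zeta\in\k$ with
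\[
\zeta^{\,p^{n-1}+p^{n-1-r}-1}=1,\qquad v_i'=\zeta^{\,1-p^{i+1}}v_i\quad\text{for all } i.
\]
\end{thm}

For $n=3$ the condition on the subalgebra always holds, and the theorem gives type (A5). For odd $p$ it gives families with $\lfloor(n-1)/2\rfloor$ essential parameters. The next theorem removes the condition on the subalgebra for $n\le5$.

\begin{thm}\label{fourfive}
Let $n=4$ or $5$. The connected Hopf algebras of dimension $p^n$ with one-dimensional primitive space and no commutative Hopf subalgebra of dimension $p^{n-1}$ are, up to isomorphism, the duals of the following Hopf algebra structures on $\k[t]/(t^{p^n})$.
\begin{itemize}
\item[(E4)] For $n=4$ there are none if $p=2$. If $p>2$, they are the $E_4(\beta)$, $\beta\in\k$, with
\[
\D(t)=t_1\ot t_2+t_2\ot t_2t_3+\tfrac12\,t_2^2\ot t_3+\beta\,\omega(t_3).
\]
We have $E_4(\beta)\cong E_4(\beta')$ if and only if $\beta'=\gamma^{1-p^4}\beta$ with $\gamma^{p^2+p-1}=1$.
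\item[(E5)] For $n=5$ they are the $E_5(c,\alpha,\beta)$ with
\[
\D(t)=t_2\ot t_3+c\,\big(t_1\ot t_4+\tfrac12\,t_3\ot t_4^2\big)+\alpha\,\omega(t_3)+\beta\,\omega(t_4),
\]
where $c,\alpha,\beta\in\k$ and $c\alpha=0$. If $p=2$, then $c=0$ and the term in $c$ is omitted. Isomorphism is the equivalence relation generated by
\[
(c,\alpha,\beta)\sim(\gamma^{1-p-p^4}c,\ \gamma^{1-p^4}\alpha,\ \gamma^{1-p^5}\beta)\qquad\text{for }\gamma^{p^3+p^2-1}=1
\]
and, when $p=3$, also by $(c,0,\beta)\sim(c,0,\beta+\delta)$ for $\delta^9+c^{17}\delta=0$.
\end{itemize}
\end{thm}

Together with the $n+1$ commutative classes, Theorems \ref{indexp} and \ref{fourfive} list all connected Hopf algebras of dimension at most $p^5$ with one-dimensional primitive space. Equivalently, they list all infinitesimal group schemes of order at most $p^5$ with one-dimensional Lie algebra. We do not classify those of dimension $p^4$ with larger primitive space. For $n\ge6$ we have not removed the hypothesis on the subalgebra in Theorem \ref{indexp}.

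\section{Background for finite-dimensional connected Hopf algebras}

A finite-dimensional connected Hopf algebra has dimension a power of $p$, and a connected bialgebra has an antipode. We also use the following results, which are recalled in \cite[\S\S2--3]{NWW1}.

\begin{prop}\label{wang}\cite[Lemma 4.1, Theorem 6.7]{W1}
Let $L\subsetneq H$ be finite-dimensional connected Hopf algebras.
\begin{itemize}
\item[(i)] If $m$ is least with $L_m\neq H_m$, then $p^{\dim H_m/L_m}\le\dim H/\dim L$.
\item[(ii)] If $L=u(\mathfrak g)$ and $\{x_i\}$ is a basis of $\mathfrak g$, then some $z\in H\setminus L$ satisfies $\D(z)=\omega(\sum_i\alpha_ix_i)+\sum_{j<l}\alpha_{jl}\,x_j\ot x_l$ with $\alpha_i,\alpha_{jl}\in\k$.
\end{itemize}
\end{prop}

\begin{prop}\label{dich}\cite[Theorem 0.1]{Ma}, \cite[Theorem 5.4]{W1}
Let $H$ be a cocommutative connected Hopf algebra of dimension $p^n$ with $P(H)=\k x\ne0$. If $x^p\ne0$, then $H^*$ is the group algebra of the cyclic group of order $p^n$. If $x^p=0$, then $H$ is local, so $H^*$ is connected.
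\end{prop}

For a connected coalgebra $B$, we write $\HL^*(B)$ for the cohomology ring of the cobar complex $\bigoplus_j(B^+)^{\ot j}$. Thus $\HL^1(B)=P(B)$. A \emph{cocycle} will mean an element $\chi\in B^+\ot B^+$ with
\[
d\chi:=(\id\ot\D-\D\ot\id)(\chi)=0,
\]
and the coboundaries are the $\D(h)$ with $h\in B^+$. We have $\HL^*(B)=\mathrm{Ext}^*_{B^*}(\k,\k)$ in finite dimension, so the K\"unneth formula applies. The cohomology of $\k[X]/(X^p)$ gives the following; see \cite[\S2]{NWW2}.

\begin{prop}\label{coh}
Let $w_1,\dots,w_s$ be commuting primitive elements such that the monomials in them with exponents less than $p$ form a basis of $B$. For $p>2$, $\HL^*(B)$ is the exterior algebra on the $[w_i]$ tensored with the polynomial algebra on the $[\omega(w_i)]$. For $p=2$, it is the polynomial algebra on the $[w_i]$, and $[\omega(w_i)]=[w_i]^2$. In both cases the $\omega(w_i)$ and the $w_i\ot w_j$ with $i<j$ give a basis of $\HL^2(B)$.
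\end{prop}

The next fact is standard.

\begin{lem}\label{anti}
If $\chi$ is a cocycle of a commutative and cocommutative Hopf algebra $B$, then $\chi-\chi^{\op}$ is a sum of tensors $u\wedge w$ with $u,w\in P(B)$.
\end{lem}
\begin{proof}
Regard $\chi$ as a function of two points of $\Spec B$. The cocycle identities for $(g,h,l)$, $(g,l,h)$ and $(l,g,h)$ show that $\chi-\chi^{\op}$ is biadditive. Hence it lies in $P(B)\ot P(B)$. Now apply a linear projection $B\to P(B)$ to both factors of $\chi-\chi^{\op}$.
\end{proof}

\section{$K$ is $4$-dimensional and commutative}

In this section $p=2$, and $\h$ is a two-dimensional abelian restricted Lie algebra with $K=u(\h)$. By \cite[Theorem 7.4]{W1}, $\h$ has a basis $x,y$ with $(x^2,y^2)$ equal to exactly one of
\[
(0,0),\quad(0,x),\quad(x,0),\quad(x,y).
\]
Every element of $\h\ot\h$ is a cocycle, and the coboundaries are the multiples of $\D(xy)=x\ot y+y\ot x$. Thus $\HL^2(K)=S^2\h$. We write $X,Y$ for the images of $x,y$ in the symmetric algebra.

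A \emph{datum} consists of a linear map $\rho\colon\h\to\h$, a scalar $\lambda$, a tensor $Z\in\h\ot\h$ with nonzero class $q\in S^2\h$, and an element $\Theta\in K^+$, such that
\begin{equation}\label{datum}
\rho(w^2)=0\ \ (w\in\h),\qquad\rho^2=\lambda\rho,\qquad\rho(\Theta)=0,\qquad Z^2+\rho(Z)+\lambda Z=\D(\Theta).
\end{equation}
The first condition lets us extend $\rho$ to a derivation of $K$ and of $K\ot K$. The next lemma is a special case of the construction in \cite{W2,NWW2}. We include its short proof.

\begin{lem}\label{data}
The connected Hopf algebras $H$ of dimension $8$ with $P(H)=\h$ are the algebras $K\oplus Kz$ with
\[
[z,w]=\rho(w)\ \ (w\in\h),\qquad z^2=\lambda z+\Theta,\qquad\D(z)=Z
\]
for some datum. The element $z$ is unique up to $z\mapsto\mu z+k$ with $\mu\in\k^\times$ and $k\in K^+$. This substitution multiplies $(\rho,\lambda,q)$ by $\mu$.
\end{lem}
\begin{proof}
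Given $H$, Proposition \ref{wang}(ii) provides $z\notin K$ with $Z=\D(z)\in\h\ot\h$. If $Z=\D(k)$ with $k\in K^+$, then $z+k$ is primitive and $z\in K$. So $q\neq0$. By Proposition \ref{wang}(i), $H_2=K\oplus\k z$, which gives the uniqueness of $z$.

Since $K\ot K$ is commutative, $\rho(w)=[z,w]$ is primitive for $w\in\h$. Moreover $\D(z^2)=Z^2+\rho(Z)\in\h\ot\h$. Hence $z^2\in H_2$, say $z^2=\lambda z+\Theta$. The conditions \eqref{datum} follow from $[z,w^2]=0$, $[z^2,w]=\rho^2(w)$, $[z,z^2]=0$ and the formula for $\D(z^2)$. The space $K+Kz$ is a Hopf subalgebra properly containing $K$, so it equals $H$, and the sum is direct by dimension. The effect of the substitution follows from $(\mu z+k)^2=\mu^2z^2+\mu\rho(k)+k^2$.

Conversely, take a datum. The Ore extension $K[z;\rho]$ is a connected bialgebra with $\D(z)=Z$, because $\rho$ preserves $\h$ and $Z$ is a cocycle. By \eqref{datum}, the element $z^2+\lambda z+\Theta$ is central and primitive. The quotient by it is therefore a connected Hopf algebra $K\oplus Kz$. Suppose $k_0+k_1z$ is primitive. The coefficient of $z\ot1$ gives $\Delta(k_1)=k_1\ot1$, so $k_1\in\k$. Then $k_1q=0$, so $k_1=0$. Hence the primitive space is $\h$.
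\end{proof}

We may assume $\rho(x)=0$. This is automatic when $x$ is a square. When $(x^2,y^2)=(0,0)$, it suffices to show that $\rho$ is singular. If it were invertible, then $\rho=\lambda\,\id$ with $\lambda\neq0$. Then $Z^2=\rho(Z)=0$, and \eqref{datum} would give $\lambda q=0$.

After adding a multiple of $xy$ to $z$, we can write
\[
\rho(y)=\sigma x+\tau y,\qquad Z=a\,x\ot x+b\,x\ot y+c\,y\ot y.
\]
The equation $\rho^2=\lambda\rho$ says that $\rho=0$ or $\tau=\lambda$. We have
\[
\rho(Z)=b\sigma\,x\ot x+b\tau\,x\ot y+c\sigma\,(x\ot y+y\ot x),
\]
and $Z^2$ has no term $y\ot x$. So the last equation in \eqref{datum} is equivalent to $\Theta\in c\sigma\,xy+\h$ together with
\begin{equation}\label{star}
Z^2+(b\sigma+\lambda a)\,x\ot x+b(\tau+\lambda)\,x\ot y+\lambda c\,y\ot y=0.
\end{equation}

\begin{lem}\label{inv}
\emph{(i)} If $(\rho,\lambda)\neq(0,0)$, then $(\rho,\lambda,q)$, taken up to $\Aut(\h)$ and a common nonzero scalar, is a complete invariant of $H$.

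\emph{(ii)} If $(\rho,\lambda)=(0,0)$, then $\Theta\in\h$. Let $\bar\Theta$ be its class in $\h/\{w^2:w\in\h\}$. The pair $(q,\bar\Theta)$, taken up to $\Aut(\h)$ and $(q,\bar\Theta)\mapsto(\mu q,\mu^2\bar\Theta)$, is a complete invariant of $H$.
\end{lem}
\begin{proof}
Fix $\rho$, $\lambda$ and the representative $Z$ of $q$. Two admissible values of $\Theta$ differ by an element of $\h\cap\Ker\rho$. Replacing $z$ by $z+w$ with $w\in\h$ adds $\Phi(w)=w^2+\rho(w)+\lambda w$ to $\Theta$.

(i) By Lemma \ref{data}, it suffices to show that the image of $\Phi$ contains $\h\cap\Ker\rho$. If $\rho=0$ and $\lambda\ne0$, then $w\mapsto w^2+\lambda w$ is onto for each of the four types of $\h$. If $\rho\neq0$, then $\h\cap\Ker\rho=\k x$. This line equals $\Phi(\k x)$ unless $x^2=0$ and $\lambda=0$. In that case $\tau=0$, $\sigma\neq0$ and $y^2\in\{0,x\}$, so $\Phi(\k y)=\k x$.

(ii) Here $\Theta\in\h$, and \eqref{star} says $Z^2=0$. This excludes $(x^2,y^2)=(x,y)$, so $(xy)^2=0$. Thus $z\mapsto\mu z+k$ changes $\Theta$ to $\mu^2\Theta+k^2$, and $k^2$ ranges over the squares of elements of $\h$.
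\end{proof}

\noindent\textbf{Proof of Theorem \ref{eight}.}
We list the solutions of \eqref{star} and find the orbits described in Lemma \ref{inv}. If $\lambda\ne0$, we scale $z$ so that $\lambda=1$. When $c\sigma=0$ we may take $\Theta=0$ in case (i) of that lemma. In each case with $c\sigma\neq0$ we exhibit a $\Theta\in c\sigma\,xy+\h$ killed by $\rho$. So all the solutions below are realized.

\textbf{Case 1.} Suppose $x^2=y^2=0$. Then $\Aut(\h)=\mathrm{GL}_2(\k)$ and $Z^2=0$.

Let $\rho=0$. Then \eqref{star} forces $\lambda=0$, and we may take $q=X^2$ or $q=XY$. For $q=X^2$, the element $\Theta$ is zero, or nonzero in $\k x$, or outside $\k x$. In the second case the scaling $(x,z)\mapsto(\alpha x,\alpha^2z)$ multiplies its coefficient by $\alpha^3$. In the third we take $y=\Theta$. This is (D1).

For $q=XY$, write $\Theta=\theta_1x+\theta_2y$. The scaling $(x,y,z)\mapsto(\alpha x,\beta y,\alpha\beta z)$ sends $(\theta_1,\theta_2)$ to $(\alpha\beta^2\theta_1,\alpha^2\beta\theta_2)$, and we may interchange $x$ and $y$. So the only invariant is the number of nonzero $\theta_i$. This is (D2).

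Let $\rho\ne0$ and $\tau=\lambda=0$. Then $b=0$, so $q$ is the square of some $w\in\h$. If $w\in\k x$, rescaling gives (D3). Otherwise we take $y=w$ and $x=\rho(w)$. Since $\rho(xy)=x^2=0$, this gives (D4).

Let $\tau=\lambda=1$. Replacing $y$ by $y+\sigma x$ makes $\sigma=0$. Then $a=c=0$, and rescaling $x$ gives (D5).

\textbf{Case 2.} Suppose $x^2=0$ and $y^2=x$. The admissible bases are $(\alpha^2x,\alpha y+\beta x)$ with $\alpha\ne0$, and \eqref{star} reads
\[
c^2+b\sigma+\lambda a=0,\qquad b(\tau+\lambda)=0,\qquad\lambda c=0.
\]

Let $\rho=0$. Then $\lambda=0$, since $q\ne0$, and so $c=0$. We may take $q=X^2$ if $b=0$, and $q=XY$ otherwise. Write $\bar\Theta=\theta\bar y$. Replace $(x,y)$ by $(\alpha^2x,\alpha y)$ and rescale $z$ to preserve $q$. This multiplies $\theta$ by $\alpha^7$ or $\alpha^5$ respectively. We obtain (D6).

Let $\rho\neq0$ and $\tau=\lambda=0$. Scale $z$ so that $\sigma=1$; then $b=c^2$. The changes preserving $\sigma=1$ are $(\alpha^2x,\alpha y+\beta x,\alpha z)$, and they send $c$ to $c/\alpha$. If $c=0$, they send $a$ to $a/\alpha^3$, which gives (D7). Otherwise we make $b=c=1$. Then $\alpha=1$ and $a$ is sent to $a+\beta+\beta^2$, so we can make $a=0$. Since $\rho(xy)=0$, this gives (D8).

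Let $\tau=\lambda=1$. Replacing $y$ by $y+\sigma x$ makes $\sigma=0$, and then $a=c=0$. The basis $(\alpha^2x,\alpha y)$ replaces $b$ by $b/\alpha^3$. This gives (D9).

\textbf{Case 3.} Suppose $x^2=x$ and $y^2=0$. The admissible bases are $(x,\beta y)$ with $\beta\ne0$, and \eqref{star} reads
\[
a^2+\lambda a+b\sigma=0,\qquad b(\tau+\lambda)=0,\qquad\lambda c=0.
\]

Let $\rho=0$ and $\lambda=0$. Then $a=0$; write $\bar\Theta=\theta\bar y$. Passing to $(\beta y,\mu z)$ sends $(b,c,\theta)$ to $(\mu b/\beta,\mu c/\beta^2,\mu^2\theta/\beta)$. If $bc=0$, all nonzero entries can be made $1$, which gives (D10). If $bc\ne0$, exactly one pair $(\beta,\mu)$ makes $b=c=1$. So $\theta$ is then an invariant, which gives (D11).

Let $\rho=0$ and $\lambda=1$. Then $(a,b,c)=(1,0,0)$, which is (D12).

Let $\tau=\lambda=1$. Then $c=0$ and $a^2+a=b\sigma$. The scale of $z$ is fixed, and the only remaining change is $(a,b,\sigma)\mapsto(a,b/\beta,\beta\sigma)$. If $\sigma=0$, then $(a,b)$ can be taken to be $(1,0)$, $(0,1)$ or $(1,1)$, which gives (D13). Otherwise we make $\sigma=1$. Then $b=a^2+a$ and $a\neq0$ is an invariant, which gives (D14).

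Let $\rho\ne0$ and $\tau=\lambda=0$. Scale $z$ so that $\sigma=1$; then $b=a^2$. The remaining changes $(\beta y,\beta^{-1}z)$ send $(a,c)$ to $(a/\beta,c/\beta^3)$. The orbits are represented by $(0,1)$ and by $(1,\theta)$ with $\theta\in\k$. Since $\rho(xy+y)=x^2+x=0$, we may take $\Theta=c(xy+y)$. This gives (D15) and (D16).

\textbf{Case 4.} Suppose $x^2=x$ and $y^2=y$. Then $\rho=0$, and \eqref{star} says that $a,b,c$ are roots of $T^2+\lambda T$. Hence $\lambda=1$ and $a,b,c\in\mathbb F_2$. The group $\Aut(\h)=\mathrm{GL}_2(\mathbb F_2)$ has three orbits on the nonzero forms, represented by $X^2$, $XY$ and $X^2+XY+Y^2$. This gives (D17).

In each case we have listed distinct orbits. By Lemma \ref{inv}, the entries of the table are pairwise non-isomorphic. \qed

\section{$K$ is $p$-dimensional: a commutative Hopf subalgebra of index $p$}

From now on $p$ is arbitrary, $\dim H=p^n$ and $\dim P(H)=1$. The algebra $A=H^*$ is local with $\dim A^+/(A^+)^2=1$, so $A=\k[t]/(t^{p^n})$. Conversely, any bialgebra structure on this algebra is dual to such an $H$. By Proposition \ref{dich}, $A$ is connected unless it is a group algebra. A finite group algebra is cocommutative and has no nonzero primitive element, so it plays no role below. We assume that $A$ is connected.

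Let $B_j=\k[t_j]$ be the Hopf subalgebra of $p^j$-th powers. The only Hopf subalgebra of $H$ of dimension $p^{n-1}$ is $(A/(t_{n-1}))^*$. The $p$-th power map is a semilinear isomorphism $A/(t_{n-1})\to B_1$ compatible with coproducts. So that Hopf subalgebra is commutative if and only if $B_1$ is cocommutative.

A generator $t\in A^+$ of the algebra $A$ is \emph{adapted} if $\D(t)\in B_1\ot B_1$.

\begin{lem}\label{adapted}
Adapted generators exist. If $t$ is one, then
\[
\{w\in A^+:\D(w)\in B_1\ot B_1\}=\k t\oplus B_1^+.
\]
For $n\ge2$, the adapted generators of $B_1$ are the $p$-th powers of those of $A$.
\end{lem}
\begin{proof}
Choose $t\in A^+\setminus B_1$ of least degree in the coradical filtration. Then $\D(t)\in B_1\ot B_1$. So $B_1[t]$ is a Hopf subalgebra properly containing $B_1$, and it equals $A$. Since $B_1^+\subseteq(A^+)^2$, the element $t$ generates $A$.

Let $w=\sum_{j<p}a_jt^j\in A^+$ with $a_j\in B_1$, and suppose $\D(w)\in B_1\ot B_1$. Reducing the second factor of $\Delta(w)$ modulo $(t_1)$ gives
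\[
\sum_j(a_j\ot1)(t\ot1+1\ot\bar t\,)^j=w\ot1+1\ot\bar w.
\]
The coefficient of $\bar t$ shows that $\sum_jja_jt^{j-1}\in\k$. Hence $w\in\k t+B_1^+$. The last assertion follows by applying this to $B_1$ and its adapted generator $t_1$.
\end{proof}

Let $t$ be adapted, and let $b$ be a cocycle of $B_1$ with $b^p=0$. The \emph{twist} of $A$ by $b$ is the algebra $A$ with coproduct $\Delta^b(t)=\Delta(t)+b$. This coproduct agrees with $\Delta$ on $B_1$, and it is coassociative because $b$ is a cocycle. Note that
\begin{equation}\label{twist}
\Delta^b(\gamma t+f)=\Delta(\gamma t+f)+\gamma b\qquad(\gamma\in\k,\ f\in B_1).
\end{equation}

Suppose $\nu(v)>r$ and put $a=n-1-r$. By Lemma \ref{module}, $t_a$ and $t_{n-1}$ are primitive for $\Delta_v$. So $A_{r,v}$ is a Hopf algebra, namely the twist of $A_v:=(A,\Delta_v)$ by $t_a\ot t_{n-1}$. It is not cocommutative, while its subalgebra $B_1$ is. Cocycles of this shape are classical for extensions of $\mathbb G_a$ by itself \cite[II, \S3]{DG}, and they give the examples in \cite{Go}.

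We write $e=t_{n-1}$ and $\epsilon=(0,\dots,0,1)\in\k^{n-1}$. The notation $t_m$ and $v(m)$, for a generator $m$ of a Dieudonn\'e module, is explained in the appendix.

\begin{lem}\label{square}
Let $n\ge3$, let $A$ be cocommutative, and let $t=t_m$. Let $A'$ be the twist of $A$ by $c\,e\ot e$, where $c\in\k$. Then the Dieudonn\'e module of $A'$ has a generator $m'$ with $t_{m'}\in t+B_1^+$, $t_{m'}^p=t^p$, and
\[
v(m')=v(m)\ \text{ if }p>2,\qquad v(m')=v(m)+c^{1/2}\epsilon\ \text{ if }p=2.
\]
\end{lem}
\begin{proof}
If $p>2$, then $t\mapsto t-\frac c2e^2$ is an isomorphism $A\to A'$ fixing $B_1$. Take $m'$ to be the image of $m$.

Let $p=2$, and consider the Witt covector $y=(\dots,0,c^{1/2}e,0)$. For the coproduct of $A'$, each of $m$ and $y$ fails to be additive by the covector $(\dots,0,c\,e\ot e)$. So $m'=m+y$ is additive. We have $Fy=0$ and $Vy=(\dots,0,c^{1/2}e)=[c^{1/2}]F^{n-1}m$. Hence $Fm'=Fm$, and $Vm'=Vm+[c^{1/2}]F^{n-1}m$. Finally, the last entry of $m'$ lies in $t+B_1^+$, since the earlier entries of $m$ and $y$ lie in $B_1^+$.
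\end{proof}

\begin{lem}\label{untwist}
If $B_1$ is cocommutative and $A$ is not, then $n\ge 3$ and $A\cong A_{r,v}$ for some $1\le r\le n-2$ and some $v$ with $\nu(v)>r$.
\end{lem}
\begin{proof}
Let $t$ be adapted, and put $\Omega=\D(t)-\D(t)^{\op}\neq0$. By Lemma \ref{anti}, $\Omega$ is a sum of tensors $u\wedge w$ with $u,w\in P(B_1)$. Also $\Omega^p=\D(t_1)-\D(t_1)^{\op}=0$. By Lemma \ref{module} applied to $B_1$, the kernel of the $p$-th power map on $P(B_1)$ is $\k e$. Therefore $\Omega=u\wedge e$ with $u\in P(B_1)\setminus\k e$.

The twist $A^\circ$ of $A$ by $-u\ot e$ is cocommutative. Let $M$ be its Dieudonn\'e module, and regard $u$ as an element of $\Ker V\subseteq M$. Since $u$ is not a generator and $u\notin\k e$, we have $u=F^am$ for a generator $m$ of $M$ and some $1\le a\le n-2$. As $\Ker V=F^{n-\nu}M$, the integer $r=n-1-a$ satisfies $r<\nu$.

Now take $t=t_m$. By \eqref{twist}, $\Delta(t)=\Delta^\circ(t)+c\,t_a\ot t_{n-1}$ for some $c\ne0$. Replacing $m$ by $[\gamma]m$ multiplies $c$ by $\gamma^{1-p^a-p^{n-1}}$. So we can make $c=1$.
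\end{proof}

\noindent\textbf{Proof of Theorem \ref{indexp}.}
We first show that $v$ in Lemma \ref{untwist} can be made $r$-reduced. Put $a=n-1-r$ and $\nu=\nu(v)$, and let $m$ be the given generator for $A_v$. For $j\ge r$ and $c\in\k$, put $m^*=m+[c]F^jm$ and $t^*=t_{m^*}\in t+B_1^+$. Then $t^*_{n-1}=e$. Also $t_a^*=t_a$ if $j>r$, and $t^*_a=t_a+c^{p^a}e$ if $j=r$.

So $A_{r,v}$ is the twist of $A_v$ by $t_a^*\ot e$ if $j>r$, and by $t_a^*\ot e-c^{p^a}e\ot e$ if $j=r$. By Lemma \ref{square}, $A_{r,v}\cong A_{r,v^*}$, where
\[
v^*=\begin{cases}v(m^*)+c^{2^{a-1}}\epsilon&\text{if $p=2$ and $j=r$},\\ v(m^*)&\text{otherwise.}\end{cases}
\]

Suppose $\nu+j\le n-1$. By Lemma \ref{change}, $v^*$ and $v$ agree in all positions before $\nu+j$. The difference $v^*_{\nu+j}-v_{\nu+j}$ is a polynomial in $c^{1/p}$ with nonzero linear coefficient $v_\nu^{p^j}$. So we can make $v^*_{\nu+j}=0$. Doing this for $j=r,r+1,\dots,n-1-\nu$ in turn removes all entries from position $\nu+r$ on. If $p=2$ and $\nu+r\ge n$, then $j=r$ gives $v^*=v+c^{2^{a-1}}\epsilon$, and we can remove the last entry. Thus $v$ can be made $r$-reduced.

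Next, suppose $\gamma^{p^a+p^{n-1}-1}=1$. Replacing $m$ by $[\gamma]m$ preserves the form of the twist. By Lemma \ref{change}, it multiplies $v_i$ by $\zeta^{1-p^{i+1}}$, where $\zeta=\gamma^{1/p}$ runs over the same roots of unity. This gives the isomorphisms in the theorem.

Conversely, suppose that $A$ has two presentations, as $A_{r,v}$ and as $A_{r',v'}$, with reduced parameters. Use primes for the objects attached to the second. By Lemma \ref{adapted}, $t'\in\gamma t+B_1^+$ for some $\gamma\neq0$. Apply $\Delta-\Delta^{\op}$, which vanishes on $B_1$, to get
\[
t'_{a'}\wedge\gamma^{p^{n-1}}e=\gamma\,t_a\wedge e.
\]
Hence $t'_{a'}\in\gamma^{1-p^{n-1}}t_a+\k e$. Comparing the lowest powers of $t$ gives $a=a'$ and $\gamma^{p^a+p^{n-1}-1}=1$. By the previous paragraph we may assume $\gamma=1$. It remains to prove $v=v'$.

Write $t_a'=t_a+ce$. By \eqref{twist},
\[
\Delta_v(t')=\Delta(t')-t_a\ot e=\Delta_{v'}(t')+c\,e\ot e.
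\]
By Lemma \ref{square}, the Dieudonn\'e module $M$ of $A_v$ has a generator $m''$ with $t_{m''}^p=t'^p$. Moreover $v(m'')=v'$, except perhaps in the last entry when $p=2$.

Since $F^aM\subseteq\Ker V$, the equation $t_{m''}^{p^a}=t_a+ce$ gives $F^a(m''-m)\in F^{n-1}M$. That is, $m''-m\in F^rM$. By Lemma \ref{change}, $v'_i=v_i$ for all $i<\nu(v)+r$; when $p=2$ this also holds for the last entries, since both are zero. In particular $\nu(v')=\nu(v)$. As both vectors are $r$-reduced, they are equal. \qed

\section{$K$ is $p$-dimensional and $\dim H=p^4$ or $p^5$}

In this section $n\in\{4,5\}$, and $B_1$ is not cocommutative. For an adapted generator $t$ we put
\[
\chi=\D(t)\in B_1^+\ot B_1^+,\qquad\kappa=\chi^p=\D(t_1)\in B_2^+\ot B_2^+.
\]
By Lemma \ref{adapted}, we can choose $t$ so that $t_1$ is the generator in any normal form already found for $B_1$. In all these normal forms, $\kappa$ lies in the ideal generated by $t_3\ot1$ and $1\ot t_3$. We assume this throughout. Let $\pi\colon B_1\to B_1/(t_2)$ and $\pi'\colon B_2\to B_2/(t_3)$ be the quotient maps. Our assumption gives $(\pi\ot\pi)(\chi)=0$.

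\begin{lem}\label{obs}
We can write
\[
\chi=\D(h)+t_1\ot\ell+\eta,\qquad h\in B_1^+,\quad\ell\in P(B_2),\quad\eta\in B_2^+\ot B_2^+.
\]
Moreover:
\begin{itemize}
\item[(i)] $[\kappa][\ell]=0$ in $\HL^3(B_2)$;
\item[(ii)] $\ell$ is unchanged when an element of $B_1^+$ is added to $t$;
\item[(iii)] $(\pi'\ot\id)(\kappa-\kappa^{\op})=\bar t_2\ot\ell^p$.
\end{itemize}
\end{lem}
\begin{proof}
Filter $B_1=\bigoplus_{j<p}B_2t_1^j$ by the degree in $t_1$. The associated graded coalgebra is $B_2\ot Q$, where $Q=B_1/(t_2)$ and $\bar t_1$ is primitive. By the K\"unneth formula, $\HL^2(B_2\ot Q)$ consists of $\HL^2(B_2)$ in degree $0$, of $\bar t_1\ot P(B_2)$ in degree $1$, and of $\k\,\omega(\bar t_1)$ in degree $p$.

Among the cocycles cohomologous to $\chi$, choose one of least filtration degree $J$. If $J>0$, its leading term is not a coboundary, so $J=1$ or $J=p$. If $J=p$, its image under $\pi\ot\pi$ is nonzero in $\HL^2(Q)$, contrary to $(\pi\ot\pi)(\chi)=0$. So $J\le1$. After subtracting one more coboundary, the cocycle has the form $t_1\ot\ell+\eta$. The equation $d\chi=0$ now reads $\kappa\ot\ell=d\eta$, which proves (i).

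The algebra maps $(\pi\ot\id)\Delta$ and $(\pi\ot\id)\Delta^{\op}$ agree on $t_1$, hence on $B_1$. Therefore $(\pi\ot\id)(\chi-\chi^{\op})=\bar t_1\ot\ell$. Adding $f\in B_1^+$ to $t$ adds $\D(f)$ to $\chi$ and does not change $\bar t_1$. This proves (ii). The same calculation for $\kappa=\D(h^p)+t_2\ot\ell^p+\eta^p$ proves (iii).
\end{proof}

Let $N=t_{n-1}B_1$, the ideal of elements of $B_1$ with zero $p$-th power. We write $\equiv$ for congruence modulo $\D(N)$. Adding an element of $N$ to $t$ leaves all $t_i$ with $i\ge1$ unchanged. So it suffices to normalize $\chi$ up to $\equiv$.

If $g\in N$ and $\D(g)\in B_2\ot B_2$, then Lemma \ref{adapted} gives $g\in N\cap(\k t_1+B_2)\subseteq B_2$. Thus:
\begin{equation}\label{indep}
\text{a tensor in $B_2\ot B_2$ that is $\equiv0$ is a coboundary of $B_2$.}
\end{equation}

\noindent\textbf{Proof of Theorem \ref{fourfive} for $n=4$.}
By Theorem \ref{indexp}, Hopf algebras of the present kind are cocommutative in dimension $p^2$. So that theorem applies to $B_1$, and we may assume $\kappa=t_2\ot t_3+\alpha\,\omega(t_3)$. The elements $t_2,t_3$ are primitive.

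By Lemma \ref{obs}(iii), $\ell=t_2+ct_3$ for some $c$. If $p=2$, Lemma \ref{obs}(i) is impossible, since $\HL^*(B_2)$ is a domain. If $p>2$, it gives $\alpha[\omega(t_3)][\ell]=0$, so $\alpha=0$.

Assume $p>2$. Replace $t$ by $t+c^{1/p^2}t_1+(c/2)^{1/p}t_2^2$. This replaces $t_1$ by $t_1+c^{1/p}t_2+\frac c2t_3^2$ and $t_2$ by $t_2+ct_3$. So the formula $\kappa=t_2\ot t_3$ still holds, and now $\ell=t_2$. Put
\[
\chi_0(t)=t_1\ot t_2+t_2\ot t_2t_3+\tfrac12\,t_2^2\ot t_3.
\]
The images of its three terms under $d$ are
\[
-t_2\ot t_3\ot t_2,\qquad t_2\ot t_2\ot t_3+t_2\ot t_3\ot t_2,\qquad-t_2\ot t_2\ot t_3.
\]
So $\chi_0(t)$ is a cocycle, and $\chi_0(t)^p=t_2\ot t_3$. In particular, each $E_4(\beta)$ is a Hopf algebra whose subalgebra $B_1$ is not cocommutative.

By Lemma \ref{obs}, $\chi-\chi_0(t)$ is cohomologous to a cocycle of $B_2$. Since $t_2\ot t_3=\D(t_1)$, Proposition \ref{coh} gives
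\[
\chi=\chi_0(t)+\beta_0\,\omega(t_2)+\beta\,\omega(t_3)+\D(h),\qquad h\in B_1^+.
\]
Taking $p$-th powers, we get $\beta_0^p\,\omega(t_3)+\D(h^p)=0$ with $h^p\in B_2$. Hence $\beta_0=0$ and $h^p$ is primitive. So $h\in\k t_1+\k t_2+N$, and
\[
\chi\equiv\chi_0(t)+s\,t_2\ot t_3+\beta\,\omega(t_3)\qquad\text{for some }s\in\k.
\]
The element $t'=t+bt_2$ has the same $\chi$, $t_2$ and $t_3$ as $t$, and
\begin{equation}\label{shift}
\chi_0(t')=\chi_0(t)+b^p\,t_3\ot t_2\equiv\chi_0(t)-b^p\,t_2\ot t_3.
\end{equation}
Choosing $b^p=-s$, we obtain $A\cong E_4(\beta)$.

Now let $t$ and $t'=\gamma t+f$, with $f\in B_1^+$, present $A$ as $E_4(\beta)$ and $E_4(\beta')$. Applying $\Delta-\Delta^{\op}$ to $t_1'$ gives $t_2'\wedge t_3'=\gamma^p\,t_2\wedge t_3$. Hence $\gamma^{p^2+p-1}=1$. For any such $\gamma$, the generator $\gamma t$ presents $A$ as $E_4(\gamma^{1-p^4}\beta)$. So we may assume $\gamma=1$.

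Then $t_2'=\ell=t_2$ by Lemma \ref{obs}(ii). Thus $f^p$ is primitive and $f^{p^2}=0$, which means $f\in bt_2+N$ for some $b$. By \eqref{shift}, $(\beta'-\beta)\,\omega(t_3)-b^p\,t_2\ot t_3\equiv0$. By \eqref{indep} and Proposition \ref{coh}, $\beta'=\beta$. \qed

\medskip
For $n=5$ we first determine which $B_1$ can occur.

\begin{lem}\label{which}
If $n=5$, we can choose $t$ so that $\kappa=t_3\ot t_4+\alpha^p\omega(t_4)$ for some $\alpha\in\k$.
\end{lem}
\begin{proof}
By Theorem \ref{indexp}, formula \eqref{explicit} and the case $n=4$, there are three other possibilities for $B_1$. We exclude each of them.

\textbf{Case 1.} Suppose $B_1\cong E_4(\beta)$. Lemma \ref{obs}(iii) gives $\ell^p=t_3$. So the primitive element $\ell$ generates $B_2$. This is impossible, because $\D(t_2)=t_3\ot t_4$ shows that $B_2$ is not cocommutative.

\textbf{Case 2.} Suppose $\kappa=t_2\ot t_4+u\,\omega(t_4)$ with $u\in\k$. Then $t_2$ is primitive and $\ell^p=t_4$, so $\ell\in t_3+\k t_4$. The monomial $[t_2][t_4][t_3]$ occurs in $[\kappa][\ell]$ with coefficient $1$. This contradicts Lemma \ref{obs}(i).

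\textbf{Case 3.} Suppose $\kappa=t_3\ot t_4+u\,\omega(t_3)$ with $u\ne0$. Then $\D(t_2)=u^p\omega(t_4)$, so $B_2$ is cocommutative and $P(B_2)=\k t_3+\k t_4$. Since $\ell^p=0$, we have $\ell=ct_4$.

As a coalgebra, $B_2=U\ot U'$, where $U$ is spanned by the $t_3^i$ and $U'$ by the $t_2^it_4^j$, for $0\le i,j<p$. The component of $[\kappa][\ell]$ in $\HL^2(U)\ot\HL^1(U')$ is $cu\,[\omega(t_3)]\ot[t_4]$. So $c=0$, and $\eta$ is a cocycle of $B_2$. By Lemma \ref{anti}, $\eta-\eta^{\op}\in\k\,t_3\wedge t_4$, so $\eta^p$ is symmetric. Then $\kappa=\D(h^p)+\eta^p$ is symmetric, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{fourfive} for $n=5$.}
Let $t$ be any generator as in Lemma \ref{which}. Then $t_2,t_3,t_4$ are primitive, and $\ell=ct_4$ by Lemma \ref{obs}(iii). By Lemma \ref{obs}(i), $c\alpha=0$, and $c=0$ if $p=2$.

For $p>2$ put $\chi_1(t)=t_1\ot t_4+\frac12t_3\ot t_4^2$; for $p=2$ put $\chi_1(t)=0$. When $p>2$ we have $d\chi_1(t)=-\alpha^p\omega(t_4)\ot t_4$. So in all cases $c\chi_1(t)$ is a cocycle with zero $p$-th power. It follows that each $E_5(c,\alpha,\beta)$ is a Hopf algebra whose subalgebra $B_1$ is not cocommutative.

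By Lemma \ref{obs} and Proposition \ref{coh},
\[
\chi=c\chi_1(t)+\D(h)+\sum_{2\le i<j\le4}s_{ij}\,t_i\ot t_j+\sum_{i=2}^4u_i\,\omega(t_i),\qquad h\in B_1^+.
\]
Take $p$-th powers and compare with $\kappa$ in $\HL^2(B_2)$. We get $s_{23}=1$, $u_2=0$ and $u_3=\alpha$, and then $\D(h^p)=0$. So $h\in\k t_1+\k t_2+\k t_3+N$, and $\D(h)$ is congruent to a multiple of $\kappa$. Thus, for some $s,u,\beta\in\k$,
\begin{equation}\label{form}
\chi\equiv t_2\ot t_3+c\chi_1(t)+\alpha\,\omega(t_3)+s\,t_2\ot t_4+u\,t_3\ot t_4+\beta\,\omega(t_4).
\end{equation}

We now find all other generators $t'=\gamma t+f$, with $f\in B_1^+$, that satisfy Lemma \ref{which}. We mark their parameters with primes. Applying $\Delta-\Delta^{\op}$ to $t_1'$ gives $t_3'\wedge t_4'=\gamma^p\,t_3\wedge t_4$, so $\gamma^{p^3+p^2-1}=1$. For such $\gamma$, the substitution $t\mapsto\gamma t$ acts on $(c,\alpha,\beta)$ as in the theorem, and it multiplies $s$ and $u$ by nonzero scalars. So assume $\gamma=1$. Then $t_4'=t_4$, and $c'=c$ by Lemma \ref{obs}(ii).

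Let $a$ be the coefficient of $t_1$ in $f$. Then $t_3'=t_3+a^{p^3}t_4$, and the condition on $t'$ is
\[
\D(f^p)=a^{p^3}t_4\ot t_4+(\alpha'-\alpha)^p\omega(t_4).
\]
Its solutions, modulo $N$ and with $a,b,b_1\in\k$ arbitrary, are
\[
\begin{array}{lll}
f=at_1+bt_2+b_1t_3+\tfrac12a^{p^2}t_3^2,&\alpha'=\alpha,&\text{if }p>2,\\[2pt]
f=at_1+bt_2+b_1t_3,&\alpha'=\alpha+a^4,&\text{if }p=2.
\end{array}
\]
Hence $t_2'=t_2+a^{p^2}t_3+b^{p^2}t_4$. Also $\D(t')\equiv\chi+a\kappa$, with the extra term $a^{p^2}t_3\ot t_3$ when $p>2$. For $p>2$ we have
\[
\chi_1(t')=\chi_1(t)+(a^pt_2+b^pt_3+b_1^pt_4)\ot t_4+\tfrac12a^{p^3}(t_4^2\ot t_4+t_4\ot t_4^2).
\]
Substitute these in \eqref{form} for $t'$, and use the following relations:
\begin{itemize}
\item $t_4\ot t_3\equiv-t_3\ot t_4$ and $\omega(t_3')\equiv\omega(t_3)+a^{p^4}\omega(t_4)$;
\item $t_4\ot t_4\equiv0$ if $p>2$, and $t_4\ot t_4=\omega(t_4)$ if $p=2$;
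\item $t_4^2\ot t_4+t_4\ot t_4^2$ is $\equiv0$ if $p>3$, and equals $\omega(t_4)$ if $p=3$.
\end{itemize}
The terms $c\chi_1(t)$ cancel, and for $p>2$ so do the terms in $t_3\ot t_3$. By \eqref{indep} and Proposition \ref{coh} we may compare the remaining coefficients. Those of $t_2\ot t_4$ and $t_3\ot t_4$ give
\begin{align}
s&=s'+a^{p^3}+ca^p,\label{e1}\\
u+a&=u'+s'a^{p^2}+a^{p^2+p^3}-b^{p^2}+cb^p.\label{e2}
\end{align}
We can choose $a$, and then $b$, so that $s'=u'=0$. Hence $A\cong E_5(c,\alpha',\beta')$.

It remains to consider the case $s=u=s'=u'=0$. If $c=0$, then \eqref{e1} and \eqref{e2} force $a=b=0$. In that case $(\alpha',\beta')=(\alpha,\beta)$.

If $c\ne0$, then $p>2$ and $\alpha=\alpha'=0$. Equation \eqref{e1} says $a^{p^3}+ca^p=0$, and for each such $a$ equation \eqref{e2} has a solution $b$. The coefficient of $\omega(t_4)$ gives $\beta'=\beta$ if $p>3$, and
\[
\beta'=\beta-\tfrac12ca^{27}=\beta+ca^{27}\qquad\text{if }p=3.
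\]
For $p=3$, raise $a^{27}+ca^3=0$ to the ninth power. This shows that $\delta=ca^{27}$ runs exactly over the roots of $\delta^9+c^{17}\delta=0$. \qed

\appendix
\section{Dieudonn\'e modules with one generator}

We use contravariant Dieudonn\'e theory \cite[V, \S1, Theorem 4.3]{DG}. Let $\mathbb D$ be the ring generated by $W(\k)$, $F$ and $V$ with the usual relations. In particular $FV=VF=p$, and the Teichm\"uller lifts satisfy $F[c]=[c^p]F$ and $V[c]=[c^{1/p}]V$.

Let $G=\Spec A$ be a commutative unipotent infinitesimal group scheme. Its module $M=\varinjlim\mathrm{Hom}(G,W_s)$ consists of the Witt covectors $m=(\dots,m_{-1},m_0)$ that have finitely many nonzero entries, all in $A^+$, and are \emph{additive}. This means $\Delta(m)=m\ot1+1\ot m$ for Witt addition. The operator $F$ raises all entries to the $p$-th power, and $V$ deletes the last entry. We normalize the action of $W(\k)$ so that $[c]$ multiplies the last entry by $c$. The last entry of $m+m'$ is $m_0+m_0'$ plus a polynomial in the earlier entries.

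The functor $G\mapsto M$ is an anti-equivalence onto the $\mathbb D$-modules of finite length on which $F$ and $V$ are nilpotent. The length of $M$ is $\log_p\dim A$, and $M/FM$ is the module of the Frobenius kernel of $G$. The map $m\mapsto m_0$ identifies $\Ker V$ with $P(A)$.

Now let $A=\k[t]/(t^{p^n})$. Then $M/FM$ has length one, so each $F^jM/F^{j+1}M$ with $j<n$ has length one. For a generator $m$, that is, an element $m\notin FM$, every element of $M$ is uniquely of the form $\sum_{i<n}[c_i]F^im$. Since $V$ is nilpotent, $VM\subseteq FM$. So
\[
Vm=\sum_{i=1}^{n-1}[v_i]F^im
\]
for a unique vector $v=v(m)$. Put $t_m=m_0$ and $\nu=\nu(v)$. The next two lemmas are versions of standard facts; compare the calculations in \cite[\S4]{Go}.

\begin{lem}\label{module}
Every $v\in\k^{n-1}$ occurs, and $v$ determines $(M,m)$ up to isomorphism. The element $t=t_m$ is an adapted generator of $A$. If $m'\in[\gamma]m+FM$, then $t_{m'}\in\gamma t+B_1^+$. We have $\Ker V=F^{n-\nu}M$, and $P(A)$ has basis $t_{n-\nu},\dots,t_{n-1}$. Formula \eqref{explicit} holds when $2\nu\ge n$.
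\end{lem}
\begin{proof}
Put $R=V-\sum_i[v_i]F^i$ and $L=\mathbb D/\mathbb DR$. Both $\mathbb D$ and the skew polynomial ring $\mathbb D/F\mathbb D=\k[V]$ are domains. If $Fx=yR$, then reduction modulo $F\mathbb D$ gives $y\in F\mathbb D$, so $x\in\mathbb DR$. Hence $F$ is injective on $L$. Since $L/FL=\k$, the module $L/F^nL$ has length $n$, and $V$ is nilpotent on it. Any $(M,m)$ with vector $v$ is a quotient of $L/F^nL$ of the same length. This proves the first assertion.

The entries of elements of $FM$ lie in $B_1^+$. As $Vm\in FM$, this applies to $m_{-1},m_{-2},\dots$. So $\D(t_m)\in B_1\ot B_1$, and the formula for $t_{m'}$ follows too. If $t_m$ were in $B_1$, then $m$ would lie in the module of $\Spec B_1$, which is a proper submodule of $M$. So $t_m$ is an adapted generator, by Lemma \ref{adapted}.

We have $VF^jM=F^{j+\nu}M$ for all $j$. This gives the descriptions of $\Ker V$ and $P(A)$. If $2\nu\ge n$, then $Vm\in\Ker V$, so $m=(\dots,0,\sum_iv_it_i,\,t)$. The addition law of $W_2$ then gives \eqref{explicit}.
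\end{proof}

The coproduct $\Delta_v$ of the introduction is that of $A$, written in the generator $t_m$ with $v(m)=v$.

\begin{lem}\label{change}
Let $v=v(m)$. For $\gamma\in\k^\times$ we have $v([\gamma]m)_i=\gamma^{1/p-p^i}v_i$. Let $j\ge1$ and $m'\in m+[c]F^jm+F^{j+1}M$. Then $v(m')_i=v_i$ for $i<\nu+j$. If $\nu+j\le n-1$, then
\[
v(m')_{\nu+j}=v_{\nu+j}+c^{1/p}v_\nu^{p^j}-c^{p^\nu}v_\nu .
\]
\end{lem}
\begin{proof}
The first formula follows from the commutation rules in $\mathbb D$. For the others, note that the operator $R=V-\sum_i[v_i]F^i$ kills $m$ and maps $F^sM$ into $F^{s+\nu}M$ for all $s$. Hence, modulo $F^{\nu+j+1}M$, we have
\[
Rm'=R[c]F^jm=\big[c^{1/p}v_\nu^{p^j}-c^{p^\nu}v_\nu\big]F^{\nu+j}m'.
\]
The claims follow from the uniqueness of the expansion of $Vm'$ in terms of the $F^im'$.
\end{proof}

\end{document}
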